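\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\hn}{\widehat{\mathfrak n}}
\newcommand{\U}{\mathbf U}
\newcommand{\D}{\mathbf D}
\newcommand{\B}{\mathbf B}
\newcommand{\M}{\mathbf M}
\newcommand{\W}{\mathbf W}
\newcommand{\tW}{\widetilde{\mathbf W}}
\newcommand{\tB}{\widetilde B}
\newcommand{\tL}{\widetilde L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\sq}{\mathsf q}
\newcommand{\sd}{\mathsf d}
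\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Pieri formulas for Demazure modules in arbitrary type]{Pieri formulas for higher level Demazure modules and Kirillov--Reshetikhin modules in arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kus and Rappel proved for $\mathfrak{sl}_{n+1}$ that the fusion product of a stable Demazure module of level $\ell$ with one fundamental module has an excellent filtration of level $\ell$. We extend this to every simple Lie algebra and to any number of Kirillov--Reshetikhin modules, excluding only the nonfundamental ones at the short nodes of $F_4$ and $G_2$. The fusion product has such a filtration exactly when all Kirillov--Reshetikhin factors have level at most $\ell$, and the quotients are read off from a tensor product of crystals. The Pieri formula that Kus and Rappel conjectured for classical types turns out to hold for minuscule weights in all types, and to fail for all other fundamental weights.
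\end{abstract}
\maketitle

\section{Introduction}
The Pieri rule decomposes the tensor product of an irreducible representation of the general linear group with an exterior or symmetric power of the vector representation. It has graded versions \cite{Fou} for the fusion product of Feigin and Loktev \cite{FL}, which is a module for the current algebra $\g[t]$ of a simple Lie algebra $\g$.

The irreducible $\g$-modules are the members of large level in the family of stable Demazure modules $\D^\ell_\lambda$. A Pieri rule at a fixed level $\ell$ should therefore produce an \emph{excellent filtration}, that is, a filtration whose quotients are grade shifts of modules $\D^\ell_\nu$. Such filtrations are known for local Weyl modules at level one and for simply laced Demazure modules of smaller level \cite{Jos,Na1}; see \cite{Kat} for twisted types. They are also known for fusion products of irreducible $\mathfrak{sl}_2$-modules \cite{CSSW}. Many fusion products of Kirillov--Reshetikhin (KR) modules, and some fusion products of Demazure modules, are generalized Demazure modules \cite{Na2,Rav}. If $\gamma$ is a dominant coweight, then $\D^\ell_\lambda*\D^\ell_{\ell\gamma}$ is a single Demazure module \cite{CSVW,VV}.

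Kus and Rappel \cite{KR} obtained a Pieri rule for arbitrary $\lambda$ and $\ell$ when $\g=\mathfrak{sl}_{n+1}$. They showed that $\D^\ell_\lambda*V(\varpi_i)$ has a multiplicity free excellent filtration, determined its quotients and gave a presentation. They conjectured the same formula for all classical $\g$.

In this article we replace $\mathfrak{sl}_{n+1}$ by any simple Lie algebra, and $V(\varpi_i)$ by any number of KR modules. We prove that the fusion product is independent of its parameters, decide exactly when it has an excellent filtration of level $\ell$, and describe the quotients (Theorem~\ref{main}). In type $A$ this adds symmetric powers, all rectangles and all their products to the exterior powers of \cite{KR}. We also settle the conjecture. The formula holds for minuscule weights (Theorem~\ref{pieri}) and fails otherwise, and for $\mathfrak{so}_8$ the module $\D^2_{\varpi_2}*V(\varpi_2)$ has no excellent filtration of level two at all. Two things are not done here. We do not treat nonfundamental KR modules at the short nodes of $F_4$ and $G_2$, and we do not generalize the presentation of \cite{KR}.

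As in \cite{KR}, we view a Demazure crystal inside a tensor product of KR crystals \cite{LS,Na1}. There this embedding gives a dimension estimate. We lift it to modules by means of global bases, which Joseph \cite{Jos} first used to construct excellent filtrations. The main point is to find one basis of a family of fusion products that is compatible with every ordering of the factors. For this we follow Kashiwara's treatment of good modules \cite{K02}. We need global bases of KR modules, and we construct them because we know of no published proof.

\textit{The plan of the article is the following.} Section~\ref{s2} fixes notation and Section~\ref{s3} collects facts on crystals and global bases. The main results are stated in Section~\ref{s4}. Section~\ref{s5} treats a single KR module and Section~\ref{s6} completes the proofs. The appendix supplies two facts needed at the long nodes of exceptional types.

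\section{Preliminaries}\label{s2}
\subsection{} Let $\g$ be a complex simple Lie algebra with simple roots $\alpha_i$ and fundamental weights $\varpi_i$ ($i\in I$), positive roots $R^+$, highest root $\theta$ and dominant weights $P^+$. Let $W$ be the Weyl group and $w_0$ its longest element. We normalize $(\theta,\theta)=2$ and put $d_i=2/(\alpha_i,\alpha_i)$ and $\varpi_i^\vee=d_i\varpi_i$. Root vectors are denoted by $x^\pm_\alpha$.

The untwisted affine algebra $\widehat\g$ has nodes $\widehat I=I\cup\{0\}$, simple coroots $h_j$, positive part $\hn$, Weyl group $W^{\mathrm{aff}}$ and dominant weights $\widehat P^+$. A weight $\xi=\nu+\ell\Lambda_0+s\delta$ has classical part $\cl(\xi)=\nu$, level $\ell$, degree $s$ and norm $(\xi,\xi)=(\nu,\nu)+2\ell s$. Translations act in level zero by $t_\gamma\xi=\xi-(\xi,\gamma)\delta$.

\subsection{} For a graded $\g[t]$-module $M$, let $\tau_sM$ be the grade shift by $s$, and let $M_c$ be the pullback under $t\mapsto t+c$. A cyclic $\g[t]$-module $V$ is filtered by the degree in $U(\g[t])$, and $\gr V$ denotes the associated graded module. If $M^1,\dots,M^p$ are finite-dimensional, graded and cyclic, and $c_1,\dots,c_p$ are distinct, then $\bigotimes_r M^r_{c_r}$ is cyclic \cite{FL}. Its associated graded module is the \emph{fusion product} $M^1*\dots*M^p$. A common translation of the $c_r$ does not change it.

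\begin{lem}\label{rees}
Let $N$ be a graded $U(\g[t])[z_1,\dots,z_p]$-module, where $\deg z_r=1$. Suppose that $N$ is generated by a vector of degree zero and is free of finite rank over $\mathbb C[z_1,\dots,z_p]$. Then its fibres satisfy $\gr N(c)\cong N(0)$ for all $c\in\mathbb C^p$.
\end{lem}
\begin{proof}
Every homogeneous relation of $N(0)$ holds in $\gr N(c)$, and the dimensions agree.
\end{proof}

\subsection{} For $\Lambda\in\widehat P^+$ the Demazure module $V_w(\Lambda)\subseteq V(\Lambda)$ is generated over $\hn$ by the extremal vector $v_{w\Lambda}$. If $\lambda\in P^+$, $\ell\geq1$ and
\begin{equation}\label{wL}
w\Lambda=w_0\lambda+\ell\Lambda_0,
\end{equation}
it is a graded $\g[t]$-module $\D^\ell_\lambda$, generated by a highest weight vector of weight $\lambda$ and degree zero. The graded characters of the $\tau_s\D^\ell_\lambda$, for fixed $\ell$, are linearly independent. Hence the multiplicities in an excellent filtration are well defined.

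Let $W_{\mathrm{loc}}(\mu)$ be the local Weyl module with generator $v$. The KR module $\M_{i,m}$ is the quotient of $W_{\mathrm{loc}}(m\varpi_i)$ by the relation $(x^-_{\alpha_i}\otimes t)v=0$. Its \emph{level} is $\lceil m/d_i\rceil$. We have $\M_{i,1}=W_{\mathrm{loc}}(\varpi_i)$, and this is $V(\varpi_i)$ when $\varpi_i$ is minuscule.

\begin{defn}
The pair $(i,m)$ is \emph{admissible} unless $\g$ has type $F_4$ or $G_2$, $\alpha_i$ is short and $m\geq2$.
\end{defn}

For admissible pairs we have
\begin{equation}\label{KRD}
\M_{i,m}\cong\D^k_{m\varpi_i},\qquad k=\lceil m/d_i\rceil .
\end{equation}
This is in \cite{FoL} if $d_i$ divides $m$, and follows from \cite[Theorem A]{Na1} if $m=1$ and $\alpha_i$ is short. Otherwise $\g$ has type $B$ or $C$ and $m=2k-1$. By \cite{CM}, $\M_{i,m}$ is then the submodule of $\M_{i,2}^{\otimes(k-1)}\otimes\M_{i,1}$ generated by the highest weight vector. Since $(\varpi_i,\alpha)\in\{0,\frac12,1\}$ for $\alpha\in R^+$, the weights $2\varpi_i+\Lambda_0$ and $\varpi_i+\Lambda_0$ lie in a common closed Weyl chamber. This gives \eqref{KRD}.

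\section{Global bases, Demazure crystals and KR crystals}\label{s3}
\subsection{} Let $K=\mathbb Q(q)$ and $A=\mathbb Q[q^{\pm1}]$, and let $A_0\subset K$ be the local ring at $q=0$. Put $\sq=q^{12}$ and $q_j=\sq^{(\alpha_j,\alpha_j)/2}$, so that every $q_j$ is an even power of $q$. Let $\U$ be the quantum affine algebra over $K$, with divided power form $\U_A$, halves $\U^\pm$, rank one subalgebras $\U_j$ and coproduct
$$\Delta(e_j)=e_j\otimes t_j^{-1}+1\otimes e_j,\qquad \Delta(f_j)=f_j\otimes1+t_j\otimes f_j .$$
We use Kashiwara's tensor product rule, which is opposite to the one in \cite{KR,LS}. Thus $\te_j$ acts on the first factor of $b_1\otimes b_2$ if $\varphi_j(b_1)\geq\varepsilon_j(b_2)$, and in that case $\varepsilon_j(b_1\otimes b_2)=\varepsilon_j(b_1)$. The first factor of $\te_j^{\max}(b_1\otimes b_2)$ is $\te_j^{\max}b_1$. Basis elements are always taken up to sign, so crystal bases are pseudo-bases in the sense of \cite{KKM}. The quasi-$R$-matrix is $\Theta=\sum_\beta\Theta_\beta$, where $\Theta_\beta\in\U^+_\beta\otimes\U^-_{-\beta}$ and $\Theta_0=1$. It satisfies $\Delta(X)\Theta=\Theta\overline\Delta(X)$ \cite[Chapter 4]{Lus}.

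\begin{defn}
A \emph{frame} on an integrable module $V$ consists of a bar involution, a bar-stable $\U_A$-submodule $V_A$ and an $A_0$-submodule $L$ stable under the Kashiwara operators. We require that $V_A$ and $L$ are graded by weights, that each spans $V$, and that
\begin{equation}\label{inj}
V_A\cap qL\cap\overline L=0 .
\end{equation}
Put $E(V)=\{x\in V_A\cap L:\bar x=x\}$. A graded subspace $N$ is \emph{split} if it is spanned by $E(N)=N\cap E(V)$.
\end{defn}

By \eqref{inj} we may regard $E(V)$ as a subspace of $L/qL$. For split $N$ we get $N\cap L=A_0E(N)$. Since $K=A\oplus(qA_0\cap\overline{A_0})$, we also get $N_A:=N\cap V_A=AE(N)$. The \emph{classical limit} $N^\cl=\mathbb C\otimes_AN_A$ is taken at $q=1$.

We call $V$ \emph{based} if it is split and $L/qL$ carries a crystal basis $B(V)$. The corresponding elements $G(b)\in E(V)$ form the global basis. A subspace $N$ is \emph{based} if it is spanned by the $G(b)$ with $b$ in a subset $B(N)$. The quantum modules $V_w(\Lambda)\subseteq V(\Lambda)$ are based \cite{K93}, with crystals $B_w(\Lambda)\subseteq B(\Lambda)$ and highest element $b_\Lambda$. In the situation \eqref{wL} we write $\B^\ell_\lambda=B_w(\Lambda)$. Subsets of crystals are regarded as full subgraphs, and a \emph{Demazure crystal} is a weighted coloured graph isomorphic to some $B_w(\Lambda)$.

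Part (2) of the next lemma is a form of \cite[Section 3.1]{K93}.

\begin{lem}\label{dem}
Let $V$ be framed and let $N\subseteq V$ be split.
\begin{enumerate}
\item If $N$ is a $\U_j$-submodule, then $V/N$ is a framed $\U_j$-module and $E(V)\to E(V/N)$ is onto.
\item Suppose that $e_jN\subseteq N$ and that the values of $h_j$ on the weights of $N$ are bounded above. Then $\cD_jN:=\sum_nf_j^nN$ is split, with $E(\cD_jN)=\sum_n\tf_j^nE(N)$ and $A$-form $\sum_nf_j^{(n)}N_A$. If $V$ and $N$ are based, so is $\cD_jN$, and $B(\cD_jN)=\{b:\te_j^{\max}b\in B(N)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x\in V_A$ be congruent modulo $N$ both to an element of $qL$ and to an element of $\overline L$. Subtracting an element of $AE(N)$ with suitable principal parts at $0$ and $\infty$, we can move $x$ into $V_A\cap qL\cap\overline L=0$. This proves \eqref{inj} for $V/N$. The same argument lifts an element of $E(V/N)$ to $V_A\cap L\cap\overline L$, and we average the lift with its conjugate.

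(2) Let $x\in E(N)$ be a weight vector on whose weight $h_j$ is maximal. Then $e_jx=0$, so $f_j^{(n)}x=\tf_j^nx$ lies in $E(V)$. These vectors span a split $\U_j$-submodule. Pass to the quotient and use induction on the maximal value of $h_j$.
\end{proof}

The operator $\cD_j$ preserves $\U^+$-submodules, and by (2) it commutes with classical limits. We write $\cD_w$ and $\te_w^{\max}$ for the composites along a reduced word of $w$, ordered so that $B(\cD_wN)=\{b:\te^{\max}_wb\in B(N)\}$. For any weight vector $x$ we have, also over $A$ and at $q=1$,
\begin{equation}\label{step}
\cD_j(\U^+x)=\U^+f_j^{(n)}x\qquad\text{if } e_jx=0\text{ and } n=\wt(x)(h_j).
\end{equation}

\subsection{} From now on, modules of level zero are assumed to have finitely many classical weights. The next lemma adapts \cite[Section 6]{K02}.

\begin{lem}\label{span}
Let $V$ be a framed module of level zero. Suppose that $V$ is generated by its vectors of classical weight $\mu$, and that all its classical weights lie in the convex hull of $W\mu$. Let $X\subseteq L/qL$ be a graded subspace stable under the Kashiwara operators, and put $E'=E(V)\cap X$. If $E'$ spans the weight spaces of classical weight $\mu$, then $E'$ spans $V$.
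\end{lem}
\begin{proof}
Otherwise choose $\xi$ of maximal norm with $KE'_\xi\neq V_\xi$. Let $\eta\in W^{\mathrm{aff}}\xi$ and suppose $n=\eta(h_j)\geq0$. The spaces $V_{\eta+s\alpha_j}$ with $s\geq1$ are spanned by $E'$. By Lemma~\ref{dem}(2), so is the $\U_j$-module $N$ that they generate. In particular $f_jV_{\eta+\alpha_j}$ and $e_jV_{s_j\eta-\alpha_j}$ lie in $KE'$. In $V/N$ the maps $f_j^{(n)}$ and $e_j^{(n)}$ between the weights $\eta$ and $s_j\eta$ equal $\tf_j^n$ and $\te_j^n$. By Lemma~\ref{dem}(1) they therefore exchange $KE'_\eta$ and $KE'_{s_j\eta}$.

It follows that a nonzero linear form on $V_\xi$ vanishing on $E'_\xi$ is an extremal vector of the restricted dual of $V$. By \cite[Section 5]{K02}, the classical weights of the module generated by an extremal vector of level zero lie in the convex hull of the $W$-orbit of its classical weight. This module does not vanish on all generators of $V$, so $\cl(\xi)\in W\mu$. By the first paragraph we may then take $\cl(\xi)=\mu$, which contradicts the hypothesis.
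\end{proof}

Let $V$ be based of level zero and let $\Lambda\in\widehat P^+$. On $T=V(\Lambda)\otimes V$ the involution $\Theta\circ(\bar{\ }\otimes\bar{\ })$ is given by finite sums. It fixes every $v_\Lambda\otimes G(b)$, so it preserves $V(\Lambda)_A\otimes V_A=\U_A(v_\Lambda\otimes V_A)$. It is unitriangular with respect to the weight of the first factor. As in \cite[27.3]{Lus}, it follows that $T$ is based, with $G(b_\Lambda\otimes b)=v_\Lambda\otimes G(b)$. Note that $e_j(v_\Lambda\otimes x)=v_\Lambda\otimes e_jx$. The subset $b_\Lambda\otimes B(V)$ is stable under all $\te_j$, and its edges join $b$ to $\te_jb$ whenever $\varepsilon_j(b)>\Lambda(h_j)$.

\begin{lem}\label{flag}
Let $N'\subseteq N\subseteq V$ be based subspaces, stable under $\U^+$ and under $f_j$ for $j\in I$. Put $\Lambda=\ell\Lambda_0$. Suppose that $b_\Lambda\otimes B(N')$ and $b_\Lambda\otimes B(N)$ are unions of components of $b_\Lambda\otimes B(V)$, and that they differ by finitely many Demazure crystals. Then there is a chain of such subspaces from $N'$ to $N$ that adds one component at a time. Its classical limit is an excellent filtration of $(N/N')^\cl$ by the corresponding Demazure modules.
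\end{lem}
\begin{proof}
By Lemma~\ref{dem}(2) the submodule $T'=\U(v_\Lambda\otimes N')$ is based, and each element of $B(T')$ is carried into $b_\Lambda\otimes B(N')$ by operators $\te_j$. Hence $T'\cap(v_\Lambda\otimes V)=v_\Lambda\otimes N'$.

Choose $b\in B(N)\setminus B(N')$ of maximal weight. Then $v_\Lambda\otimes G(b)$ is a highest weight vector of $T/T'$ and gives an embedding $V(\Lambda')\to T/T'$. This embedding respects the bar involutions, $A$-forms and crystal bases, so it maps the global basis into the global basis (cf.\ \cite[27.1]{Lus}). Its image meets $v_\Lambda\otimes V/N'$ in the span of the component of $b_\Lambda\otimes b$. That span is therefore a Demazure module, with its $A$-form. Add it to $N'$ and repeat. All maps commute with $f_j$ for $j\in I$, because $\Lambda(h_j)=0$.
\end{proof}

\subsection{}\label{s33} Let $\W^{i,1}$ be the level zero fundamental module, with its global basis \cite{K02}. A subscript $a$ denotes the twist $e_0\mapsto ae_0$, $f_0\mapsto a^{-1}f_0$. The quantum KR module $\W^{i,m}$ is the submodule of
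\begin{equation}\label{fus}
\W^{i,1}_{q_i^{1-m}}\otimes\W^{i,1}_{q_i^{3-m}}\otimes\dots\otimes\W^{i,1}_{q_i^{m-1}}
\end{equation}
generated by the vector $v$ of weight $m\varpi_i$. It is irreducible, while the product in the opposite order is generated by its top vector \cite[Section 9]{K02}. A bar involution fixing $v$ is obtained by restricting
$$x_1\otimes\dots\otimes x_m\mapsto\sq^{\sum_{r<s}((\varpi_i,\varpi_i)-(\wt x_r,\wt x_s))}\,\bar x_m\otimes\dots\otimes\bar x_1 .$$
Put $\W^{i,m}_A=\U_Av$. Its specialization at $q=1$ is the $\g[t]$-module $(\M_{i,m})_\epsilon$ for some $\epsilon\neq0$; this combines \cite{Ch} with the equality of dimensions from \cite{AK,DFK,Her}.

The module $\W^{i,m}$ has a crystal basis $B^{i,m}$ if $m=1$ \cite{K02} or if $\g$ is classical \cite{OS}. For the other admissible pairs this is part of Proposition~\ref{one}. We use the following known results.

\begin{thm}[\cite{Na1}, {\cite[Theorem 3.2]{LS}}]\label{known}
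If $B$ is a tensor product of crystals $B^{i,1}$ and $\Lambda\in\widehat P^+$ has positive level, then $B(\Lambda)\otimes B$ is a disjoint union of highest weight crystals and $b_\Lambda\otimes B$ is a disjoint union of Demazure crystals. If $\g$ is classical and $m\leq d_i\ell$, then $b_{\ell\Lambda_0}\otimes B^{i,m}$ is a disjoint union of Demazure crystals.
\end{thm}

\section{The main results}\label{s4}
\subsection{} The general statement is the following.

\begin{thm}\label{main}
Let $\g$ be a simple Lie algebra, $\lambda\in P^+$ and $\ell\geq1$. Let $(i_1,m_1),\dots,(i_p,m_p)$ be admissible, and put
$$\mathbf F=\D^\ell_\lambda*\M_{i_1,m_1}*\dots*\M_{i_p,m_p}.$$
\begin{enumerate}
\item The module $\mathbf F$ is independent of the fusion parameters. It does not change if the KR modules are first fused in groups.
\item It has an excellent filtration of level $\ell$ if and only if $m_r\leq d_{i_r}\ell$ for all $r$.
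\item In that case the quotients correspond bijectively to the connected components of
$$\B^\ell_\lambda\otimes B^{i_1,m_1}\otimes\dots\otimes B^{i_p,m_p}.$$
Each component is isomorphic to some $\B^\ell_\nu$ and contributes one quotient $\tau_s\D^\ell_\nu$.
\end{enumerate}
\end{thm}

The shifts $s$ are described in Section~\ref{s63}. For one minuscule factor everything is explicit. Put $s_\alpha=\lceil(\lambda,\alpha)/\ell\rceil$ and
$$\mathbf R^\ell_{\lambda,i}=\{\chi\in W\varpi_i:(\chi,\alpha)\geq0\text{ for all }\alpha\in R^+\text{ with }(\lambda,\alpha)\in\ell\mathbb Z\}.$$
For $\chi\in W\varpi_i$, let $s(\chi)$ be the minimum of $s_{\beta_1}+\dots+s_{\beta_n}$ over all chains $\varpi_i=\chi_0,\chi_1,\dots,\chi_n=\chi$ in $W\varpi_i$ with $\beta_l=\chi_{l-1}-\chi_l\in R^+$.

\begin{thm}\label{pieri}
Let $\varpi_i$ be minuscule. Then $\D^\ell_\lambda*V(\varpi_i)$ has a filtration with quotients
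$$\tau_{s(\chi)}\D^\ell_{\lambda+\chi},\qquad\chi\in\mathbf R^\ell_{\lambda,i},$$
each occurring once.
\end{thm}

To prove Theorem~\ref{main}, we write $\D^\ell_\lambda$ as the top quotient of a fusion product of fundamental KR modules. We then show that $\mathbf F$ is the quotient of a fusion product of KR modules by the span of part of a global basis. What remains of the basis consists of whole Demazure crystals, so Lemma~\ref{flag} applies. This is carried out in Sections~\ref{s5} and~\ref{s6}. The necessity in (2) and Theorem~\ref{pieri} are deduced below.

\begin{rem}
\begin{enumerate}
\item For $\mathfrak{sl}_{n+1}$, Theorem~\ref{pieri} is the Pieri formula of \cite[Section 4.2]{KR}. For the minuscule weights of types $B$, $C$, $D$ it is the formula conjectured there. If $\varpi_i$ is not minuscule the formula is false. Indeed, take $\lambda$ far from the walls and $\ell$ so large that all Demazure modules involved are irreducible. Then there are $\dim V(\varpi_i)>|W\varpi_i|$ quotients.
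\item The module $W_{\mathrm{loc}}(\mu)$ is a fusion product of modules $\M_{i,1}$ \cite{FoL,Na1}. Hence $\D^\ell_\lambda*W_{\mathrm{loc}}(\mu)$ has an excellent filtration of level $\ell$ for all $\g,\lambda,\mu,\ell$. Comparing characters extends the recursion of \cite[Section 4.3]{KR} for the numerical multiplicities of local Weyl modules to all types:
$$[W_{\mathrm{loc}}(\mu+\varpi_i):\D^\ell_\nu]=\sum_{\lambda\in P^+}[W_{\mathrm{loc}}(\mu):\D^\ell_\lambda]\,[\D^\ell_\lambda*\M_{i,1}:\D^\ell_\nu].$$
\end{enumerate}
\end{rem}

\begin{example}
\begin{enumerate}
\item Let $\g$ have type $C_2$, and take $\ell=2$ and $\lambda=\varpi_1+\varpi_2$. The only $\alpha\in R^+$ with $(\lambda,\alpha)\in2\mathbb Z$ is $\theta$. The quotients of $\D^2_\lambda*V(\varpi_1)$ are $\D^2_{2\varpi_1+\varpi_2}$, $\tau_1\D^2_{2\varpi_2}$ and $\tau_1\D^2_{2\varpi_1}$, and $16\cdot4=40+14+10$.
\item KR modules cannot be replaced by irreducible modules, or by arbitrary Demazure modules of level $\ell$. Let $\g=\mathfrak{so}_8$, so that $\theta=\varpi_2$ and $\D^2_\theta=V(\theta)$. Put $\nu=2\theta-\alpha_2$. Then $V(\theta)\otimes V(\theta)$ contains $V(2\theta)$, $V(\nu)$ and $V(\theta)$ once each. An excellent filtration of level two of $\D^2_\theta*V(\theta)$ would contain $\D^2_{2\theta}$, which is $V(2\theta)\oplus V(\theta)\oplus V(0)$ over $\g$. It would therefore also contain $\D^2_\nu$. But $\D^2_\nu$ contains $V(\theta)$ as well, because $\theta+2\Lambda_0+\delta$ is the dominant weight conjugate to $\nu+2\Lambda_0$. So there is no such filtration.
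\end{enumerate}
\end{example}

\subsection{} We deduce the necessity in Theorem~\ref{main}(2) from part (1). Fix $r$, put $i=i_r$, and let $\nu_0$ be the highest weight of $\mathbf F$. Taking the weight spaces in $\nu_0-\mathbb Z\alpha_i$ is an exact functor to modules for the copy of $\mathfrak{sl}_2[t]$ at the node $i$. For $\nu\leq\nu_0$ it sends $\D^\ell_\nu$ to zero or to a Demazure module of level $d_i\ell$. It sends $\mathbf F$ to the fusion product of the $\mathfrak{sl}_2[t]$-modules generated by the cyclic vectors.

Demazure modules of $\mathfrak{sl}_2[t]$ are fusion products of irreducible modules. By part (1) for $\mathfrak{sl}_2$, the image of $\mathbf F$ is thus a fusion product of irreducible modules, one of which has highest weight $m_r$. By \cite{CSSW}, such a module has an excellent filtration of level $d_i\ell$ only if $m_r\leq d_i\ell$.

\subsection{} We prove Theorem~\ref{pieri}. By Theorem~\ref{main} it is enough to compute the graded character. Choose $w$ of minimal length in \eqref{wL}, let $W_\Lambda$ be the stabilizer of $\Lambda$, and put $\eta_0=w^{-1}w_0\varpi_i$. A positive real root $\beta$ with $(w\Lambda,\beta)\leq0$ has $\cl(\beta)\in R^+$, so $(w_0\varpi_i,\beta)\leq0$. Consequently $\eta_0$ is antidominant for $W_\Lambda$, and \eqref{step} applies to $v_\Lambda\otimes v_{\eta_0}$ along a reduced word of $w$.

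Let $V=\W^{i,1}[z^{\pm1}]$ be the affinization, with $\wt z=\delta$. Its weight spaces are lines, and each $e_j$ acts on its global basis as $\te_j$. So $M=\U^+[z]v_{\eta_0}$ is based. Hence $N=\cD_w(v_\Lambda\otimes M)$ is based, and
$$N^\cl=U(\g[t])[z](v_{w\Lambda}\otimes v_{w_0\varpi_i})\subseteq\D^\ell_\lambda\otimes V(\varpi_i)[z^{\pm1}].$$
By Lemma~\ref{rees} the fusion product is $N^\cl/zN^\cl$.

The components of $b_\Lambda\otimes B(V)$ are the $W_\Lambda$-orbits of weights of $V$. The orbit with antidominant element $\eta$ is the Demazure crystal with extremal weight $\Lambda+\eta$. As $\eta_0$ is antidominant, $B(M)$ is a union of orbits. At each step along $w$, the relevant simple coroot takes a value $\geq1$ on the current image of $\Lambda$ and a value $\geq-1$ on that of $\eta$. So $B(N)$ is the disjoint union of the Demazure crystals with extremal weights $w(\Lambda+\eta)$, where $\eta$ runs through the $W_\Lambda$-antidominant weights of $M$.

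Write $w_0w\eta=\chi+s\delta$, so that the corresponding module is $\tau_s\D^\ell_{\lambda+\chi}$. Antidominance of $\eta$ means exactly that $\chi\in\mathbf R^\ell_{\lambda,i}$. The weight $\eta$ occurs in $M$ if and only if $\chi+s\delta$ occurs in $U(\mathfrak p)[z]v_{\varpi_i}$, where $\mathfrak p$ is the parabolic subalgebra with roots $\{\beta:(\lambda+\ell\Lambda_0,\beta)\geq0\}$. By the PBW theorem only the elements $x^-_\alpha\otimes t^n$ of $\mathfrak p$ matter, and these are the ones with $n\geq s_\alpha$. So the condition is $s\geq s(\chi)$, and only $s=s(\chi)$ survives modulo $z$. \qed

\section{Global bases of KR modules}\label{s5}
\subsection{} Fix an admissible pair $(i,m)$ of level $k$. In this section $\W=\W^{i,m}$, $\mu=m\varpi_i$ and $\Lambda=k\Lambda_0$. Let $u\in\W$ be the extremal vector of weight $w_0\mu=-m\varpi_a$ obtained from $v$ by divided powers. Let $\tW=\W[z^{\pm1}]$ be the affinization, and put
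$$\cW=\U^+[z]u,\qquad\cW_A=\U^+_A[z]u .$$
These are stable under the $f_j^{(n)}$ with $j\in I$. Fix a regular dominant element $\gamma$ of the coroot lattice. By \eqref{step} we have, also over $A$,
\begin{equation}\label{per}
\cD_{t_{-\gamma}}\cW=z^{(w_0\mu,\gamma)}\cW .
\end{equation}
Hence $\bigcup_nz^{-n}\cW_A$ is stable under $\U_A$ and equals $\tW_A$. In particular $\dim\cW/z\cW=\dim\W$.

\begin{prop}\label{one}
The module $\tW$ is based with $A$-form $\tW_A$. Its global basis contains $v$ and is stable under $z^{\pm1}$. If $\tB$ is its crystal, then the components of $b_\Lambda\otimes\tB$ are the distinct translates $z^nC$ of the component $C$ of $b_\Lambda\otimes v$, and $C\cong\B^k_\mu$. Define $\sd(b)=n$ for $b_\Lambda\otimes b\in z^nC$. Then $\cW$ is based, with $B(\cW)=\{b:\sd(b)\geq0\}$.
\end{prop}

The proof takes the rest of this section. Let $\Lambda'$ be the dominant weight conjugate to $\xi=w_0\mu+\Lambda$.

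\begin{lem}\label{integral}
There is a $\U^+$-linear map $\phi:\cW\to V(\Lambda')$ with $\phi(u)=v_\xi$ and kernel $z\cW$. It induces an isomorphism $\cW_A/z\cW_A\cong\U_A^+v_\xi$.
\end{lem}
\begin{proof}
Write $y=t_{-\varpi_a^\vee}=y_0\pi$, where $y_0=s_{j_1}\cdots s_{j_r}$ is reduced and $\pi$ is a diagram automorphism. The roots $\beta_l=s_{j_1}\cdots s_{j_{l-1}}\alpha_{j_l}$ are the $\alpha+n\delta$ with $\alpha\in R^+$ and $0\leq n<(\alpha,\varpi_a^\vee)$. Thus $\beta_1=\alpha_a$, and $\cl(\beta_l)\in R^+\setminus\{\alpha_a\}$ for $l>1$. Let $T_j$ be Lusztig's braid operators. Let $J$ be the left ideal of $\U^+_A$ generated by the elements of nonzero weight in $\U^+_A\cap T_y\U_A^+$.

\textit{Step 1: $Ju\subseteq z\cW_A$.} Put $S=\sum_nAe_a^{(n)}u$ and $S_l=T_{j_l}^{-1}\cdots T_{j_1}^{-1}S$. Then $S_{l-1}$ is stable under the $f_{j_l}^{(n)}$. This is clear for $l=1$, and for $l>1$ we have $f_{j_l}S_{l-1}=0$ because all weights of $\W$ are $\geq w_0\mu$. So $\U^+_AS_{l-1}$ is stable under $T_{j_l}^{\pm1}$, and therefore contains $T_{j_l}(\U_A^+S_l)$. By induction,
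\begin{equation}\label{TS}
T_y(\U^+_A)S\subseteq\U^+_Au .
\end{equation}

The twist of $\W^{i,1}$ by $\pi$ is isomorphic to $\W^{i,1}$, by its construction from the extremal weight module \cite[Section 5]{K02}. By \eqref{fus} the same holds for $\W$. So there is a linear automorphism $Y$ of $\W$ with $Yu=u$ and $Y(Xx)=T_y(X)Y(x)$. It preserves $\W_A$ and every weight space. The weight spaces of weight $w_0\mu+n\alpha_a$ have dimension at most one, so $Y$ acts on them by units of $A$. Lifting $Y$ to $\tW$ with $Yu=u$, we get $Y(e_a^{(n)}u)\in z^nS$.

Now let $X\in\U^+_A$ have nonzero weight. Since $e_ju=0$ for $j\neq a$, we have $Xu\in\sum_{n\geq1}\U^+_Ae_a^{(n)}u$. By \eqref{TS}, $T_y(X)u=Y(Xu)$ lies in $z\cW_A$.

\textit{Step 2: $J'=J+\sum_{n>m}\U_A^+e_a^{(n)}$ is the annihilator of $v_\xi$.} We use the factorization
$$\U_A^+=(\U^+_A\cap T_{y_0}\U^{\leq0})\cdot(\U^+_A\cap T_{y_0}\U^+)$$
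from \cite[Proposition 2.10]{Tan}; see also \cite{Kim}. The ideal $J$ kills $v_{y_0\Lambda''}$ for every $\Lambda''\in\widehat P^+$, while a nonzero element of the first factor does not kill it for large $\Lambda''$. So $J$ is the intersection of the annihilators of these vectors. The annihilator in $\U^+_A$ of an extremal vector of $V(\Lambda'')$ is spanned by canonical basis elements \cite[Section 8]{K94}. So is $\sum_{n>m}\U^+_Ae_a^{(n)}$, and hence so is $J'$.

It therefore suffices to compare $J'$ with the annihilator of $v_\xi$ at $q=1$. There $U(\hn)/J$ is the $\g[t]$-module induced from the character $w_0\mu$ of $\mathfrak b^-+(\hn\cap y\hn)$, where $\mathfrak b^-\subset\g$ is the negative Borel subalgebra. The vector $e_a^{m+1}\cdot1$ is a lowest weight vector for $\g$. So $U(\hn)/J'$ is a $\g[t]$-module, and it satisfies the defining relations of $\M_{i,m}$ in lowest weight form. It also maps onto $U(\hn)v_\xi=\D^k_\mu$, because $m\leq d_ak$. By \eqref{KRD} this map is an isomorphism.

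The two steps give a surjection $\U^+_Av_\xi\to\cW_A/z\cW_A$. Its source is free of rank $\dim\W$, which is also the rank of its target. So it is an isomorphism.
\end{proof}

\subsection{}\label{s52} By Lemma~\ref{integral}, all weights of $v_\Lambda\otimes\tW/\cW$ have smaller norm than $\Lambda'$. So $v_\Lambda\otimes\cW$ and $v_\Lambda\otimes\tW$ agree in the weights $\Lambda'$ and $s_j\Lambda'-\alpha_j$. The coefficient of $v_{\Lambda'}$ in $\phi$ is thus a linear form $\kappa$ on $\tW_{\Lambda'-\Lambda}$ that vanishes on the images of the $e_j^{\Lambda'(h_j)+1}$. By the standard description of vertex operators \cite{DJO}, $\kappa$ is the top coefficient of a $\U$-linear map
$$\Phi:V(\Lambda)\otimes\tW\to V(\Lambda').$$
A $\U^+$-linear map to $V(\Lambda')$ is determined by its top coefficient. Hence $\Phi(v_\Lambda\otimes x)=\phi(x)$ for $x\in\cW$. We need two facts.
\begin{enumerate}
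\item[(A)] $\W$ has a crystal lattice $L$ with $L_\mu=A_0v$, and the class of $v$ lies in a crystal basis $B$ of a subspace of $L/qL$ that is stable under the Kashiwara operators.
\item[(B)] $\kappa(\tL)\subseteq A_0$, where $\tL=L[z^{\pm1}]$.
\end{enumerate}

\begin{lem}\label{vertex}
Assume \textup{(A)} and write $\kappa(\tL)=q^{-c}A_0$. Then $q^c\Phi$ maps $L(\Lambda)\otimes\tL$ into $L(\Lambda')$.
\end{lem}
\begin{proof}
Let $s_jw<w$. Then $V_w(\Lambda)\otimes\tW$ is a $\U_j$-module with finite-dimensional weight spaces. Every element of $B_w(\Lambda)\setminus B_{s_jw}(\Lambda)$ has $\varepsilon_j>0$. By the tensor product rule and Nakayama's lemma, the lattice of $V_w(\Lambda)\otimes\tW$ is the sum of its image under $\tf_j$ and the lattice of $V_{s_jw}(\Lambda)\otimes\tW$. In weight $\Lambda'$ the map $\Phi$ kills the image of $\tf_j$. By induction on $w$, the claim in weight $\Lambda'$ reduces to $v_\Lambda\otimes\tL$, where it holds by the choice of $c$.

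A vector of lower weight in $V(\Lambda')$ lies in $L(\Lambda')$ as soon as its images under all $\te_j$ do. Induction on the weight finishes the proof.
\end{proof}

Suppose that $m=1$ or that $\g$ is classical. Then (A) holds with $B=B^{i,m}$. By Theorem~\ref{known}, the component of $b_\Lambda\otimes u$ in $b_\Lambda\otimes B$ is $\B^k_\mu$. By \eqref{KRD} it is all of $b_\Lambda\otimes B$. Modulo $q$, the map $q^c\Phi$ is nonzero on some $b_\Lambda\otimes b$ of weight $\Lambda'$. This element must be a highest weight element, so it is connected to $b_\Lambda\otimes u$ in the affinization. Hence $q^c\Phi(v_\Lambda\otimes u)=q^cv_\xi$ is nonzero modulo $q$. Thus $c=0$ and (B) holds.

In the remaining admissible cases $\alpha_i$ is long, and (A) and (B) are proved in Section~\ref{app}.

\subsection{} We finish the proof of Proposition~\ref{one}. The \emph{order} of a nonzero $x\in\tW$ is the largest $n$ with $x\in z^n\cW$. By Lemma~\ref{integral} we have $\tW_A\cap\cW=\cW_A$. So $\phi$ respects $A$-forms and bar involutions. By (B) and Lemma~\ref{vertex} it also respects lattices. If $x$ has order $n$, then $\phi(z^{-n}x)\neq0$. Therefore \eqref{inj} for $V(\Lambda')$ implies \eqref{inj} for $\tW$. Apply Lemma~\ref{span} to the span $X$ of $\tB=\bigsqcup_nz^nB$. It shows that $\tW$ is based with crystal $\tB$.

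Let $\Phi_0$ be the reduction of $\Phi$ modulo $q$. It commutes with the Kashiwara operators. So on each component of $b_\Lambda\otimes\tB$ it vanishes either everywhere or nowhere. If $x\in E(\tW)$ has order $n$, then
\begin{equation}\label{ord}
\Phi_0(b_\Lambda\otimes z^{-n}x)\neq0,\qquad\Phi_0(b_\Lambda\otimes z^{-n'}x)=0\quad(n'<n).
\end{equation}
Hence the weights of each component are bounded above, and each component contains a highest weight element. If a weight vector $b_\Lambda\otimes x$ is killed by all $\te_j$, then \eqref{ord} shows that its weight is $\Lambda'+n\delta$, and that such vectors of this weight span at most a line.

So the components are the distinct sets $z^nC$. The map $\Phi_0$ kills $z^nC$ for $n\neq0$. It sends $b_\Lambda\otimes u$ to the class of $v_\xi$, so it embeds $C$ in $B(\Lambda')$. By \eqref{ord}, $G(b)$ has order $\sd(b)$. The $G(b)$ with $\sd(b)=0$ are mapped by $\phi$ to $\dim\W$ distinct global basis elements of $\U^+v_\xi$, that is, to all of them. Hence $C\cong\B^k_\mu$, and these $G(b)$ generate $\cW$ over $K[z]$. \qed

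\section{Fusion product with KR modules}\label{s6}
\subsection{} Let $\W_1,\dots,\W_p$ be quantum KR modules for admissible pairs, with highest weights $\mu_r$ and variables $z_r$. Put $\mu=\sum\mu_r$, $v=v_1\otimes\dots\otimes v_p$ and $\tB=\tB_1\otimes\dots\otimes\tB_p$. Writing $z=(z_1,\dots,z_p)$, define
$$\cG=\U[z^{\pm1}]v\subseteq\tW_1\otimes\dots\otimes\tW_p,\qquad\cG_A=\U_A[z^{\pm1}]v,\qquad L=\cG\cap(\tL_1\otimes\dots\otimes\tL_p).$$
Over $K(z)$ the tensor product is irreducible, and up to isomorphism it does not depend on the order of the factors. If we cut the list of factors into two parts, we get $\cG\subseteq\cG'\otimes\cG''$. Parts (1) and (3) of the next proposition follow \cite[Section 8]{K02}.

\begin{prop}\label{many}
\begin{enumerate}
\item $\cG$ is based with crystal $\tB$, and $G(z_rb)=z_rG(b)$.
\item Let $N'\subseteq\cG'$ be a based subspace that is stable under $\U^+$ and under the variables $z_r$ of the first part. Then $\cG\cap(N'\otimes\cG'')$ is based, with crystal $B(N')\otimes\tB''$.
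\item For any reordering of the factors, the $\U[z^{\pm1}]$-linear isomorphism with $v\mapsto v$ preserves global bases.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $p$. For weight reasons $\Theta(v'\otimes v'')=g\,v'\otimes v''$, where $g=1+\sum_{n\geq1}g_n$ and $g_n\in K[z^{\pm1}]$ has degree $n$ in the variables of the first part. Since $\U^+v'$ lies in the tensor product of the $\cW_r$, these variables occur in $g_n$ with nonnegative exponents. The map $\Psi=g^{-1}\Theta\circ(\bar{\ }\otimes\bar{\ })$ takes values in a completion of $\cG'\otimes\cG''$. It commutes with the $z_r$ and sends $Xv$ to $\overline Xv$. So it restricts to a bar involution of $\cG$.

Decompose $x\neq0$ according to the weight of the first factor, and let $x_0$ be a nonzero component whose weight has minimal height. The corresponding component of $\Psi x$ is $(\bar{\ }\otimes\bar{\ })x_0$. If $x\in\cG_A\cap qL\cap\overline L$, then the coefficients of $x_0$ in the basis $G(b')\otimes G(b'')$ lie in $A\cap qA_0\cap\overline{A_0}=0$. So $\cG$ is framed.

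Let $X\subseteq L/qL$ be the span of the $z$-translates of the component of $v$ in $\tB$. Lemma~\ref{span} shows that $\cG$ is split and that $E(\cG)=X$. Since $\cG$ has full rank over $K[z^{\pm1}]$, these translates exhaust $\tB$. This proves (1).

The map $\Psi$ preserves the completion of $N'\otimes\cG''$. For $b'\in B(N')$, the image of $G(b'\otimes b'')$ in $(\cG'/N')\otimes\cG''$ is integral, fixed by $\Psi$ and zero modulo $q$. By the argument with $x_0$ it is zero. The images of the other basis elements are independent modulo $q$. This proves (2).

The isomorphism in (3) preserves bar involutions and $A$-forms. By the proof of (1), every $b\in\tB$ lifts to a vector obtained from $v$ by Kashiwara operators and powers of the $z_r$. By Nakayama's lemma these vectors generate $L$ over the local ring of $\mathbb Q(z)(q)$ at $q=0$. So the isomorphism also preserves $L$ and the crystal basis, which proves (3).
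\end{proof}

\subsection{} For $b\in\tB$, move the $r$-th factor to the front by Proposition~\ref{many}(3), and let $\sd_r(b)$ be the value of $\sd$ on the resulting first factor. Then
\begin{equation}\label{dz}
\sd_r(z_sb)=\sd_r(b)+\delta_{r,s},\qquad\sd_r(v)=0 .
\end{equation}
By Proposition~\ref{many}(2) with $N'=\cW_r$, the span of the $G(b)$ with $\sd_r(b)\geq0$ is stable under $\U^+$ and under $f_j$ for $j\in I$. Hence so is
$$\cF=\operatorname{span}\{G(b):\sd_r(b)\geq0\text{ for all }r\}.$$

\begin{prop}\label{cyclic}
We have $\cF^\cl=U(\g[t])[z]v$.
\end{prop}
\begin{proof}
Denote the right hand side by $F$. It equals $U(\hn)[z](u_1\otimes\dots\otimes u_p)$. Put $y=t_{-\gamma}$, $n_r=-(w_0\mu_r,\gamma)$ and $\zeta=\prod_rz_r^{-n_r}$. By \eqref{step} we have $\cD_yF=\zeta F$.

By \eqref{per} and Lemma~\ref{dem}(2), we have $\sd(\te_y^{\max}b)=\sd(b)+n_r$ on $\tB_r$. Since $\te_j^{\max}$ acts as $\te_j^{\max}$ on a first factor, it follows that $\sd_r(\te_y^{\max}b)=\sd_r(b)+n_r$ on $\tB$. Hence $\cD_y\cF^\cl=\zeta\cF^\cl$.

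Suppose that $Q=\cF^\cl/F$ is nonzero, and let $s$ be its smallest degree. By \eqref{dz}, $Q$ has no classical weight in $W\mu$. Apply $\mathfrak{sl}_2$-theory to one $\cD_j$ at a time. It shows that the weights of $\zeta Q=\cD_y\cF^\cl/\cD_yF$ lie in the convex hull of the weights $x\eta$, where $x\leq y$ and $\eta$ is a weight of $Q$. The degree of $x\eta$ is
$$(x^{-1}\Lambda_0,\eta)=\deg\eta+(\cl(x^{-1}\Lambda_0),\cl(\eta)).$$
Here $\cl(x^{-1}\Lambda_0)$ lies in the convex hull of $W\gamma$, because $x^{-1}\leq t_\gamma$. The dominant conjugate of $\cl(\eta)$ is strictly below $\mu$, and $\gamma$ is regular. So this degree exceeds $s+(w_0\mu,\gamma)$. But $\zeta Q$ has a vector of degree $s+(w_0\mu,\gamma)$, a contradiction.
\end{proof}

\begin{lem}\label{comp}
Suppose that all factors have level at most $\ell$. Then every $\sd_r$ is constant on the components of $b_{\ell\Lambda_0}\otimes\tB$, and these components are Demazure crystals.
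\end{lem}
\begin{proof}
For the first claim we may take $r=1$. Let $k\leq\ell$ be the level of the first factor. An edge from $b$ to $\te_jb$ that changes the first factor $b_1$ has $\varepsilon_j(b_1)=\varepsilon_j(b)>\ell\delta_{j,0}$. So it moves $b_1$ along an edge of $b_{k\Lambda_0}\otimes\tB_1$, and $\sd(b_1)$ does not change.

By \eqref{dz} the components now project isomorphically onto those of $b_{\ell\Lambda_0}\otimes B_1\otimes\dots\otimes B_p$. If all factors are fundamental, Theorem~\ref{known} applies. Otherwise move a factor $B^{i,m}$ with $m>1$ to the front, and let $k$ be its level. By Proposition~\ref{one} we have $b_{k\Lambda_0}\otimes B^{i,m}\cong\B^k_{m\varpi_i}$. By Theorem~\ref{known} this is the component of the top element in $b_{k\Lambda_0}\otimes(B^{i,1})^{\otimes m}$. Tensor on the left with $b_{(\ell-k)\Lambda_0}$ and on the right with the other factors. This shows that our graph is a union of components of a graph with fewer nonfundamental factors, and we conclude by induction.
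\end{proof}

\subsection{}\label{s63} We prove Theorem~\ref{main}. Choose fundamental modules whose highest weights add up to $\lambda$, and index them by integers $r\leq0$. They form the first part of our list. The second part consists of the modules $\W^{i_r,m_r}$ with $1\leq r\leq p$. Let $\cF$ belong to the whole list and $\cF'$ to the first part.

Lemmas~\ref{flag} and~\ref{comp} apply to $\sum_{r\leq0}z_r\cF'\subseteq\cF'$. By Proposition~\ref{cyclic}, the component $C_\lambda$ containing $v'$ is the last one added. So $B(\cF')\setminus C_\lambda$ spans a based $\U^+$-submodule $\cK'$ that contains every $z_r\cF'$, and
$$(\cF'/\cK')^\cl\cong\D^\ell_\lambda,\qquad b_{\ell\Lambda_0}\otimes C_\lambda\cong\B^\ell_\lambda .$$
For $r\leq0$ we have $\sd_r(b'\otimes b'')=\sd_r(b')$, since moving the $r$-th factor to the front does not involve the second part. By Proposition~\ref{many}(2), $\cF$ lies in $\cF'\otimes\cG''$, and $\cK=\cF\cap(\cK'\otimes\cG'')$ is based. Put $\cN=(\cF/\cK)^\cl$. By \eqref{dz}, $\cN$ is free over $\mathbb C[z_1,\dots,z_p]$ with basis indexed by
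$$S=\{b'\otimes b'':b'\in C_\lambda,\ \sd_r(b'\otimes b'')=0\text{ for }1\leq r\leq p\}.$$
This set projects bijectively onto $C_\lambda\otimes B^{i_1,m_1}\otimes\dots\otimes B^{i_p,m_p}$. By Proposition~\ref{cyclic}, $\cN$ is generated by $v$.

\textit{Part (1).} In the classical limit, rescale $z_r$ by the constant $\epsilon$ of Section~\ref{s33}, so that the fibre of $\tW_r^\cl$ at $c_r\neq0$ is $(\M_{i_r,m_r})_{c_r}$. The inclusion $\cF_A\subseteq\cF'_A\otimes\cG''_A$ induces a homomorphism
\begin{equation}\label{fibre}
\cN(c)\to\D^\ell_\lambda\otimes(\M_{i_1,m_1})_{c_1}\otimes\dots\otimes(\M_{i_p,m_p})_{c_p}
\end{equation}
that sends $v$ to the product of the cyclic vectors. For distinct nonzero $c_r$ it is surjective, and hence bijective by dimension. Lemma~\ref{rees} gives $\mathbf F\cong\cN(0)$, whatever the parameters are.

Now take $\lambda=0$, so that $\cN=\cF^\cl$. By freeness and \eqref{fibre}, the annihilator of $v$ is invariant under a simultaneous translation of $t$ and all $z_r$. So the fibre at $(c,\dots,c)$ is the pullback of the fusion product under $t\mapsto t+c$. Apply this to each group of KR factors. For general $\lambda$ we can then repeat the argument for \eqref{fibre} with one tensor factor and one parameter per group. The iterated fusion product is again $\cN(0)$.

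\textit{Parts (2) and (3).} Assume $m_r\leq d_{i_r}\ell$ for all $r$. An edge of $b_{\ell\Lambda_0}\otimes\tB$ either fixes $b'$ or moves it along an edge of $b_{\ell\Lambda_0}\otimes\tB'$. So the condition $b'\in C_\lambda$ is constant on components. By Lemma~\ref{comp}, the same is true of every $\sd_r$, and the components are Demazure crystals. Hence Lemma~\ref{flag} applies to $\cK+\sum_rz_r\cF\subseteq\cF$. It gives an excellent filtration of $\cN(0)\cong\mathbf F$ with one quotient for each component of
$$b_{\ell\Lambda_0}\otimes S\cong\B^\ell_\lambda\otimes B^{i_1,m_1}\otimes\dots\otimes B^{i_p,m_p}.$$
A component isomorphic to $\B^\ell_\nu$ gives $\tau_s\D^\ell_\nu$, where $s$ is the degree of its element of classical weight $\nu$ in $S$. \qed

\section{Appendix}\label{app}
Let $\alpha_i$ be long, so that $q_i=\sq$, and write $\W^m=\W^{i,m}$. We prove (A) and (B) of Section~\ref{s52}.

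\subsection{} Let $\psi$ be the anti-involution with $\psi(e_j)=q_j^{-1}t_j^{-1}f_j$, $\psi(f_j)=q_j^{-1}t_je_j$ and $\psi(t_j)=t_j$. It commutes with the coproduct. The module $\W^m$ has a nondegenerate symmetric form with $(Xx,y)=(x,\psi(X)y)$ and $(v,v)=1$ \cite{KKM,OS}. This form identifies the dual of $\W^m_a$ with $\W^m_{1/a}$. For $m=1$ the global basis is orthonormal modulo $q$ \cite{Nak}.

Specialize $q$ to a positive transcendental number so small that the form on $\W^1$ is positive definite. We show by induction that the form on every $\W^m$ is then positive definite. The argument is the usual one for the end of a complementary series.

For $\sq\leq a\leq1$, let $\omega_a(X)$ be the diagonal coefficient of $X$ at the top vector of $\W^m_a\otimes\W^m_{1/a}$. It depends only on the composition factor containing that vector. So $\omega_a\circ\psi=\omega_a$, and $\omega_a(\psi(X)X')$ defines the invariant form on this factor.

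For $\sq<a\leq1$ the tensor product is irreducible. Indeed, a KR module with highest monomial $Y_{i,b}Y_{i,b\sq^2}\cdots Y_{i,b\sq^{2m-2}}$ has all other monomials of its $q$-character at or below that monomial times $A_{i,b\sq^{2m-1}}^{-1}$ \cite[Section 4]{Her}. So all monomials of the product except the highest are right negative. The form on the product is thus nondegenerate and continuous in $a$. At $a=1$ it is the product form, so it is positive definite on the whole interval. Hence $\omega_\sq(\psi(X)X)\geq0$. By the $T$-system \cite{Her}, the top composition factor at $a=\sq$ is $\W^{m+1}\otimes\W^{m-1}$. So the form on $\W^{m+1}$ is positive definite.

Thus $(x,x)$ has a positive leading coefficient at $q=0$ for every nonzero $x\in\W^m$. By the theory of polarizations \cite[Section 2]{KKM}, $L=\{x:(x,x)\in A_0\}$ is a crystal lattice with $(L,L)\subseteq A_0$. The module and its form are defined over $\mathbb Q(q^2)$, so the induced form on $L/qL$ is positive definite. On $L/qL$ the operators $\te_j$ and $\tf_j$ are mutually adjoint partial isometries.

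By \eqref{fus}, $(Xv,v)\in\mathbb Z[q^{\pm1}]$ for $X$ in Lusztig's form over $\mathbb Z[q^{\pm1}]$. On each weight space the Kashiwara operators are given by elements of that form divided by products of quantum integers. So the classes obtained from $v$ by Kashiwara operators have integral inner products and length at most one. The nonzero ones are therefore orthonormal up to sign, and they form a crystal. This proves (A).

\subsection{} Let $\Lambda'=\nu+\Lambda_0+d\delta$ be the dominant conjugate of $\xi=w_0\varpi_i+\Lambda_0$, so that $(\varpi_i,\varpi_i)=(\nu,\nu)+2d$. For $\W^m$ the corresponding weights are $m\Lambda'$ and $m\xi$. Its form $\kappa_m$ can be regarded as a linear form on $\W^m_{m\nu}$, say $\kappa_m=(\,\cdot\,,x_m)$. Statement (B) follows from $(x_m,x_m)\in A_0$, which we prove by induction. The case $m=1$ was settled in Section~\ref{s52}. Write $m=a+b$ with $a,b\geq1$.

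By Section~\ref{s33} there are embeddings preserving top vectors,
$$\iota:\W^m\to\W^b_{\sq^{-a}}\otimes\W^a_{\sq^b},\qquad\iota':\W^m\to\W^a_{\sq^{-b}}\otimes\W^b_{\sq^a}.$$
Let $X\in\U^+$, and compare $X(u\otimes u)$ in the target of $\iota'$ with $X(v_{a\xi}\otimes v_{b\xi})$ in $V(a\Lambda')\otimes V(b\Lambda')$. Only terms of $\Delta(X)$ of bidegree $(ad,bd)$ contribute to the top coefficients. On these terms the two spectral twists cancel. In the second module, the level of the second factor contributes an extra $\sq^{-abd}$ through $t_0^{-1}$. The same argument applies to $\iota$, so
$$\kappa_m=\sq^{-abd}(\kappa_a\otimes\kappa_b)\circ\iota'=\sq^{-abd}(\kappa_b\otimes\kappa_a)\circ\iota .$$
Let $\iota'^*:\W^a_{\sq^b}\otimes\W^b_{\sq^{-a}}\to\W^m$ be the adjoint of $\iota'$, and put $R=\iota\circ\iota'^*$. Then $x_m=\sq^{-abd}\iota'^*(x_a\otimes x_b)$, and
\begin{equation}\label{norm}
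(x_m,x_m)=\sq^{-2abd}\,\bigl(R(x_a\otimes x_b),\,x_b\otimes x_a\bigr).
\end{equation}

The universal $R$-matrix is the composite of $\overline\Theta$, the operator $\sq^{-(\wt,\wt)}$ and the flip. By \cite[1.2.11, 4.1.2]{Lus}, $\overline\Theta_\beta$ is $\sq^{-(\beta,\beta)/2}$ times the canonical element of Lusztig's form, with the anti-involution fixing the generators applied to one side. Since the canonical basis is almost orthonormal,
\begin{equation}\label{theta}
\overline\Theta_{n\delta}\in L(\U^+)\otimes L(\U^-),
\end{equation}
where $L(\U^\pm)$ is the $A_0$-span of the canonical basis.

On $\W^1_z\otimes\W^1$ the operator $\overline\Theta$ is a power series in $z$. Canonical basis elements send $v\in\W^1$ to global basis elements or to zero. So by \eqref{theta} the eigenvalue of $\overline\Theta$ on the top vector lies in $1+zA_0[[z]]$. The normalized $R$-matrix has no pole in the closed $q$-adic unit disc \cite[Section 9]{K02}. Hence $\overline\Theta$ converges $q$-adically for $z\in qA_0$, and its top eigenvalue is a unit.

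The universal $R$-matrix of $\W^a_{\sq^b}\otimes\W^b_{\sq^{-a}}$ is a product of these fundamental ones, evaluated at positive powers of $\sq$. So there too $\overline\Theta$ converges, and its top eigenvalue $g$ is a unit. This module is generated by its top vector, so $R$ is the normalized $R$-matrix. The Cartan factors contribute $\sq^{ab(\varpi_i,\varpi_i)-ab(\nu,\nu)}=\sq^{2abd}$, and \eqref{norm} becomes
\begin{equation}\label{series}
(x_m,x_m)=g^{-1}\sum_{n\geq0}\sq^{mn}\bigl(\overline\Theta_{n\delta}(x_a\otimes x_b),\,x_a\otimes x_b\bigr),
\end{equation}
where $\overline\Theta_{n\delta}$ now acts on the untwisted modules.

Let $X\mapsto X^T$ be the anti-involution exchanging $e_j$ and $f_j$. If $X\in\U^\pm$ has weight $\beta$ and $y$ has weight $\eta$, then
$$\psi(X)y=\sq^{((\eta-\beta,\eta-\beta)-(\eta,\eta))/2}X^Ty .$$
Let $X\in L(\U^+)$ have weight $n\delta$. By induction and Lemma~\ref{vertex}, the vector $y=\Phi(v_{a\Lambda_0}\otimes z^{ad-n}x_a)$ lies in $L(a\Lambda')$. Therefore
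$$(Xx_a,x_a)=(Xy,v_{a\Lambda'})=\sq^{-an}(y,X^Tv_{a\Lambda'})\in\sq^{-an}A_0 .$$
If $X\in L(\U^-)$ has weight $-n\delta$, then $(Xx_b,x_b)=(x_b,X^Tx_b)$, which lies in $\sq^{-bn}A_0$ for the same reason. By \eqref{theta}, every term of the sum in \eqref{series} lies in $A_0$. This proves (B). \qed

\end{document}
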